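\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}
\title{Power-Law Specific Heat in Two-Dimensional $\pm J$ Spin Glasses
with Short-Range Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The specific heat of the two-dimensional $\pm J$ spin glass was long
thought to be activated, and is now believed on numerical grounds to
follow a power of the temperature $T$. We prove power laws for
square-lattice $\pm J$ models whose bond signs have a periodic,
short-range distribution. With independent bonds, the integral of
$c/T$ lies between two powers of $T$, although every finite sample has
a gap of at least $4J$. When certain pairs of bonds are made equal, it
lies between $T^{13/3+o(1)}$ and $T^{2-o(1)}$. When they are made
opposite, it is $T^2$ up to a logarithmic factor. The case of
independent and identically distributed bonds remains open.
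\end{abstract}

\maketitle

The $\pm J$ spin glass on a periodic square lattice has a discrete
spectrum with spacing $4J$. How this gap shows up in the thermodynamic
limit has been debated for decades. With $K=J/(k_BT)$, Wang and
Swendsen proposed $c\sim K^2e^{-2K}$ by analogy with the kinks of an
Ising chain \cite{WS}, whereas Saul and Kardar favored $e^{-4K}$
\cite{SK}. Exact partition functions \cite{Lukic} and Wang's worm
algorithm \cite{Wang} supported the first form. J\"org {\sl et al.}\
later gave evidence for a power law \cite{Jorg}. The best current
account is that of Thomas, Huse, and Middleton \cite{THM}. In it, a
droplet of size $\ell$ has an entropy of order $\ell^{\theta_S}$, which
pays for the gap when $\ell$ is large. This gives
$c\sim T^{2/\theta_S-1}\approx T^3$.

These conclusions rest on numerical data and scaling assumptions. The
closest rigorous results we know concern the one-dimensional
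random-field chain at strong coupling \cite{Collin}. In this paper we
prove power laws, from above and below, for two-dimensional $\pm J$
models with short-range disorder. To our knowledge this is the first
such proof. The mechanism is that of Ref.~\cite{THM}, and the picture
of rigid clusters joined by entropic couplings comes from
Refs.~\cite{JRT,ART}. The signs in our models are not identically
distributed, so we do not settle the question for the standard model
simulated in Ref.~\cite{Wang}.

We first define the models and state the result. We then reduce the
partition function to that of a diluted ferromagnet with weak random
couplings, and derive a lower and an upper bound for it. The exponents
follow from critical percolation and from coalescing random walks.

Take $N$ spins on a $10n\times10n$ torus, with $n$ even, and
$H=-\sum_{\langle i\,j\rangle}J_{ij}\sigma_i\sigma_j$, $J_{ij}=\pm J$.
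Label the plaquettes by integer points $(x,y)$, and call them black if
$x+y$ is odd and white otherwise. Every bond separates a black
plaquette from a white one. The points of $10{\mathbb Z}^2$ are called
junctions, and the segments between neighboring junctions are called
channels. The channels cut the spins into $n^2$ cells. The cells form a
coarse square lattice, each of whose edges $e$ crosses one channel.

Orient the horizontal channels to the right. Orient a vertical channel
upward if its lower end has $y\in20{\mathbb Z}$, and downward
otherwise. One or three channels then leave each junction. On each
channel use translated and rotated coordinates in which it runs from
$(0,0)$ to $(10,0)$. The couplings are fixed as follows.

1. The bonds between $(k,0)$ and $(k-1,0)$, for $k=1,3,5,9$, are $-J$.

2. The bond between $(7,0)$ and $(6,0)$ is $+J$ if $\omega_e=1$ and
$-J$ if $\omega_e=0$. We call the edge $e$ open or closed accordingly,
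and call the plaquette $(7,0)$ its switch.

3. The bond between $(4,1)$ and $(3,1)$ is $-J$ if $\xi_e=1$. The bond
between $(4,-1)$ and $(5,-1)$ is $-J$ if $\xi'_e=1$.

4. All remaining bonds are $+J$.

The variables $\omega_e,\xi_e,\xi'_e$ take the values 0 and 1 with equal
probability. The $\xi_e$ and $\xi'_e$ are independent of each other and
of $\omega$. In model I the $\omega_e$ are independent too, so all the
bonds are independent. In the other two models we pair the two edges
that leave each cell to the east and to the north, and different pairs
are independent. The two values of $\omega$ in a pair are equal in
model II and opposite in model III.

Let $s(T)$ be the entropy per spin in the thermodynamic limit, in units
of $k_B$, and measure $T$ in units of $J/k_B$. We study
\begin{equation}
\Delta s(T)=s(T)-s(0^+)=\int_0^T \frac{c(T')}{T'}\,dT' ,
\end{equation}
where the integral is understood as $\int ds$. If $c$ is a power of
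$T$, then $\Delta s$ is the same power. If $c$ is activated, with any
gap, then $\Delta s$ vanishes faster than every power. Below,
$[\,\cdot\,]$ is the disorder average, and $C,c_0$ are positive
constants that may change from line to line.

{\it Theorem. As $T\to0$,
\begin{align}
&{\rm I:} & c_0T^{q}&\le\Delta s\le CT^{p},\\
&{\rm II:} & T^{13/3+o(1)}&\le\Delta s\le T^{2-o(1)},\\
&{\rm III:} & c_0T^{2}&\le\Delta s\le CT^{2}\ln^{3/2}(1/T),
\end{align}
for some constants $1<p\le q<\infty$.}

We begin with the ground states. Call the seven black plaquettes
$(1,0)$, $(3,0)$, $(5,0)$, $(7,0)$, $(9,0)$, $(4,\pm1)$ of each channel
special. They share no bonds, and each has at most one negative bond.
All other bonds, which we call ordinary, are ferromagnetic. A
frustrated special plaquette has at least one unsatisfied bond. The
all-up state has exactly one on each such plaquette and none elsewhere,
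so it is a ground state. Call its energy $E_0$. A defect is an
unsatisfied ordinary bond, or a special plaquette with more unsatisfied
bonds than in this state. Each defect costs at least $2J$.

Every spin is a corner of two black plaquettes. Both are special only
for the four spins around a junction and the four around a point
$(4,0)$. We call these spins loose. The nonspecial black plaquettes of
a cell are connected through their corners. Hence the other spins of
the cell are connected by ordinary bonds.

Consider the configurations whose defects, if any, are on switches. The
spins of cell $x$ that are not loose then share a value $\tau_x$. Let
$\partial\tau$ be the set of edges whose two cells differ. A switch is a
defect exactly when its edge is open and lies in $\partial\tau$, and it
then costs $4J$. We call such an edge broken, and write $B(\tau)$ for
the number of broken edges.

Next we count the states of the loose spins. A group of four touches
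twelve inner bonds, which separate the plaquettes of a $3\times3$
block. Its 16 states correspond one-to-one to the sets of unsatisfied
inner bonds with the right parity at all nine plaquettes. The parity of
the total number of unsatisfied bonds must be odd exactly at the
frustrated ones. Each of the four special plaquettes in the block also
has one outer bond, whose state is fixed by $\tau$.

Around $(4,0)$, the frustrated white plaquettes are $(4,0)$ itself,
$(3,1)$ if $\xi_e=1$, and $(5,-1)$ if $\xi'_e=1$. If
$e\notin\partial\tau$, the outer bond of $(3,0)$ is unsatisfied. One
unsatisfied inner bond is then needed by $(5,0)$, by $(4,1)$ if
$\xi_e=1$, and by $(4,-1)$ if $\xi'_e=1$. These bonds must match the
black plaquettes just listed to the frustrated white ones, which can be
done in $2^{\xi'_e}$ ways. If $e\in\partial\tau$, then $(3,0)$ takes
the place of $(5,0)$, and there are $2^{\xi_e}$ matchings.

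Around a junction, only the central white plaquette is frustrated. Let
$k$ be the number of special plaquettes in the block whose outer bond
is satisfied. These come from outgoing channels not in $\partial\tau$
and from incoming channels in $\partial\tau$. An odd number of channels
are outgoing and an even number are in $\partial\tau$, so $k$ is 1 or
3. For $k=1$ the unsatisfied inner bond must go to the center. For
$k=3$, either all three go to the center, or one of the two adjacent
pairs meets at its common white corner and the third goes to the
center. The count is thus $3^{(k-1)/2}$. Each channel contributes to
$k$ at exactly one of its ends, so the product over all junctions is
$3^{n^2/2}$, whatever $\tau$ is.

The number of these configurations with a given $\tau$ is therefore
\begin{equation}
{\cal N}(\tau)={\cal M}\prod_{e\in\partial\tau}2^{\eta_e},\qquad
\eta_e=\xi_e-\xi'_e,
\end{equation}
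where ${\cal M}=3^{n^2/2}\prod_e2^{\xi'_e}$. The $\eta_e$ are independent
and symmetric. Define the coarse partition function
\begin{equation}
Y(\lambda)=\sum_\tau e^{-\lambda B(\tau)}\prod_{e\in\partial\tau}2^{\eta_e}.
\end{equation}
Then $\tilde Z=Ze^{E_0/k_BT}$ satisfies
\begin{equation}
Y(4K)\le \tilde Z/{\cal M}\le Y(K/4)\,(1+Ae^{-K})^{2N},
\label{eq-sandwich}
\end{equation}
with an absolute constant $A$.

The left inequality keeps only the configurations just counted. For the
right one, take any configuration, let ${\cal D}$ be its set of
defects, and let $\tau_x$ be one chosen spin of cell $x$ that is not
loose. A broken edge forces a defect on its switch or on an ordinary
bond of one of its two cells. Hence $B\le4|{\cal D}|$, and the weight
is at most $e^{-K|{\cal D}|}e^{-KB/4}$.

Given $\tau$ and ${\cal D}$, set aside the cells with an ordinary
defect, and the loose groups that touch such a cell or a defective
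plaquette. They contain at most $C|{\cal D}|$ spins. The other cells
are fixed by $\tau$, and the other groups have the counts found above.
Since all those counts are at least 1, there are at most
$A^{|{\cal D}|}{\cal N}(\tau)$ configurations. There are at most $2N$
places for a defect, and summing over ${\cal D}$ gives
Eq.~(\ref{eq-sandwich}).

The limits $\phi(K)=\lim N^{-1}[\ln\tilde Z]$ and
$\Phi(\lambda)=\lim n^{-2}[\ln Y]$ exist by the usual subadditivity
argument. Both are convex, nonincreasing, and nonnegative. Put
$\psi=\phi-\phi(\infty)$ and $\Psi=\Phi-\Phi(\infty)$.
Equation~(\ref{eq-sandwich}) gives
$\Psi(4K)\le100\psi(K)\le\Psi(K/4)+Ce^{-K}$. Since
$\Delta s=\psi-K\psi'$, convexity gives
$\psi(K)\le\Delta s\le2\psi(K/2)$. Thus
\begin{equation}
c_0\Psi(4K)\le\Delta s\le C\Psi(K/8)+Ce^{-K/2},
\label{eq-reduce}
\end{equation}
and it remains to bound $\Psi(\lambda)$ for large $\lambda$.

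Boundary conditions do not affect $\Phi$, so from now on $Y$ is defined
on an $n\times n$ box with free boundaries. We may also replace
$\prod_{e\in\partial\tau}2^{\eta_e}$ by
$\prod_{e=xy}2^{-\eta_e\tau_x\tau_y/2}$ in any ratio of partial sums of
$Y$. This weight is gauge invariant: it is unchanged if we reverse
$\tau$ on a set of sites and $\eta$ on the boundary of that set.

The lower bound is an Imry-Ma argument \cite{IM} applied to the
entropy. A bridge is an open edge that lies on no open circuit. Let $U$
be a connected graph of open edges that contains a bridge $e$. A
contact is a closed edge joining the two components of $U-e$.

{\it Lemma 1. Fix $\omega$ and $\lambda\ge1$. If $U$ has
$m\ge64\lambda^2$ contacts, the thermal probability that some edge of
$U$ is broken, averaged over $\eta$, is at least $1/8$.}

To prove this, let $Y_+$ be the part of $Y$ with no broken edge in $U$.
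Let $e^{-\lambda}Y_-$ be the part in which $e$ is the only broken edge
of $U$, and put $X=\ln(Y_-/Y_+)$. Consider the sites joined to one end
of $e$ by open edges other than $e$. The only open edge leaving this
set is $e$, so the gauge transformation on it sends $X$ to $-X$. Hence
$X$ has a symmetric distribution.

Every contact lies in $\partial\tau$ for all terms of $Y_-$ and for no
term of $Y_+$. So $X$ equals $\ln2$ times the sum of $\eta$ over the
contacts, plus an independent variable. That sum is a centered binomial
variable with $2m$ trials, and it takes no value with probability above
$m^{-1/2}$. Therefore
\begin{equation}
P(|X|\le\lambda)\le\frac{1+2\lambda/\ln2}{\sqrt m}\le\frac12 .
\end{equation}
It follows that $X>\lambda$ with probability at least $1/4$. In that
case $Y_+/Y\le1/2$, which proves the lemma.

Suppose now that the lattice is tiled by windows of area $v$, and that
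each window contains, with probability at least $c_0$, such a graph $U$
with $256\lambda^2$ or more contacts. We have
$-d\ln Y/d\lambda=\langle B\rangle$, and Lemma 1 applies throughout
$[\lambda,2\lambda]$. This gives
\begin{equation}
\Psi(\lambda)\ge\Phi(\lambda)-\Phi(2\lambda)\ge c_0\lambda/v .
\label{eq-lower}
\end{equation}

The upper bound must control all sets of broken edges at once. We
combine a gauge transformation with concentration of measure, in the
spirit of the Peierls argument of Ding and Zhuang \cite{DZ}. Call $S$
admissible if it is the set of broken edges of some configuration.

{\it Lemma 2. Suppose that every admissible $S$ is the broken set of a
configuration $\rho$ with $|\partial\rho|\le a|S|+D(\omega)$, where
$\limsup n^{-2}[D]\le b$. If $\lambda$ is large and
$a\le\lambda^2/(6\ln\lambda)$, then}
\begin{equation}
\Psi(\lambda)\le 3b\,\frac{\ln\lambda}{\lambda}+\lambda^{-5}.
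\label{eq-upper}
\end{equation}

For the proof, fix $\omega$ and write $Y=\sum_Se^{-\lambda|S|}Y_S$. Put
$X_S=\ln(Y_S/Y_\emptyset)$. The gauge transformation by $\rho$ gives
$X_S=F(\eta^\rho)-F(\eta)$. Here $F$ is $\ln Y_\emptyset$ computed with
the gauge-invariant weight, and $\eta^\rho$ is $\eta$ with its sign
reversed on $\partial\rho$.

Condition on $\eta$ outside $\partial\rho$. Then $X_S$ is an odd
function of the remaining variables, so its mean is zero. Changing one
of them changes $X_S$ by at most $2\ln2$. The bounded-difference
inequality \cite{McD} says that a centered function of $k$ independent
variables, with differences at most $d$, obeys
$[e^{\theta X}]\le e^{\theta^2kd^2/8}$. Hence
$[e^{\theta X_S}]\le e^{\theta^2|\partial\rho|/4}$.

For $0<\theta\le1$ we have $(\sum z_i)^\theta\le\sum z_i^\theta$. With
Jensen's inequality, the average over $\eta$ satisfies
\begin{align}
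\Bigl[\ln\frac{Y}{Y_\emptyset}\Bigr]
&\le\frac1\theta\ln\sum_S e^{-\theta\lambda|S|+\theta^2(a|S|+D)/4}\nonumber\\
&\le\frac{\theta D}{4}+\frac{2n^2}{\theta}\,e^{-\theta\lambda+\theta^2a/4}.
\end{align}
Choose $\theta=12\ln\lambda/\lambda$, which makes the last exponential
at most $\lambda^{-6}$, and average over $\omega$. Finally,
$Y_\emptyset\le Y(\lambda')$ for every $\lambda'$, so
$\limsup n^{-2}[\ln Y_\emptyset]\le\Phi(\infty)$. This proves the lemma.

We now apply the two lemmas to model I, where $\omega$ is critical bond
percolation. Closed paths live on the dual lattice. Let $\pi_3(r,R)$ be
the probability that an annulus of radii $r<R$ is crossed by one open
and two closed arms, all disjoint. Let $\pi_4(r,R)$ be the same for four
alternating arms. We write $\pi_j(R)$ when the inner radius is a fixed
constant, and put $\Lambda_R=[-R,R]^2$.

We use four standard facts \cite{Grimmett,Kesten,Nolin,GPS}. They hold
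both here and for critical site percolation on the triangular lattice.

(a) The number of disjoint open crossings of an annulus of fixed aspect
ratio has a geometric tail, uniformly in its size. Also
$\pi_3(R)\le CR^{-\alpha}$ for some $\alpha\in(0,1)$.

(b) For $j=3,4$, the ratio of $\pi_j(R)$ to $\pi_j(r)\pi_j(r,R)$ is
bounded above and below.

(c) $\pi_3(r,R)\ge\pi_4(r,R)\ge c_0(r/R)^{2-\delta}$ for some
$\delta>0$. In particular $\pi_4(R)\ge c_0R^{-\gamma}$ for some
$\gamma<2$.

(d) An edge or site of $\Lambda_{3R}\setminus\Lambda_{2R}$ is pivotal
for an open connection from $\Lambda_R$ to the boundary of
$\Lambda_{4R}$ with probability at least $c_0\pi_4(R)$. For a site,
this remains true if we also require its six neighbors to form a given
pattern with four changes of state. This is Kesten's arm separation.

Let $V_j$ count the edges with $j$ arms to distance $r$, in a square of
side $O(r)$. By (b) and (c), two edges at distance $d\le r$ are both
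counted with probability at most
$C\pi_j(d)^2\pi_j(d,r)\le C\pi_j(r)^2(r/d)^{2-\delta}$. For $d>r$ the
bound is $C\pi_j(r)^2$. Summing over pairs gives the familiar estimate
\begin{equation}
[V_j^2]\le C\,r^4\pi_j(r)^2 .
\label{eq-moment}
\end{equation}

For the lower bound, put $\mu=R^2\pi_4(R)$. By (d), the mean number of
closed pivotal edges in $\Lambda_{3R}\setminus\Lambda_{2R}$ is at least
$c_0\mu$. Each joins two open clusters of $\Lambda_{4R}$ that meet
$\Lambda_{3R}$ and have diameter at least $R/2$. If $\kappa$ is the
number of such clusters, (a) gives $[\kappa^2]\le C$.

Call a closed pivotal edge good if more than $\epsilon\mu$ other closed
edges join its two clusters. At most $\kappa^2(\epsilon\mu+1)$ are not
good. For a small fixed $\epsilon$ and large $R$, the mean number of
good edges is thus still at least $c_0\mu$.

One of the two clusters of a good edge meets $\Lambda_R$ and does not
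reach the boundary of $\Lambda_{4R}$. Opening the edge therefore makes
it a bridge, and together with its two clusters it forms a graph $U$
with at least $\epsilon\mu$ contacts. Let $W$ count the open edges that
would be good if they were closed. An edge is open or closed with equal
probability, so $[W]\ge c_0\mu$. All these edges have four arms to
distance $R/2$, so $[W^2]\le C\mu^2$ by Eq.~(\ref{eq-moment}) and (b).
Hence $P(W>0)\ge[W]^2/[W^2]\ge c_0$.

Taking $R=C\lambda^{2/(2-\gamma)}$ ensures $\epsilon\mu\ge256\lambda^2$,
and Eq.~(\ref{eq-lower}) gives
\begin{equation}
\Psi(\lambda)\ge c_0\,\lambda^{1-4/(2-\gamma)} .
\label{eq-perclower}
\end{equation}

For the upper bound, take a configuration with broken set $S$, and
reset it to $+1$ on every open cluster that contains no edge of $S$.
The broken set is unchanged. Every closed edge of the resulting domain
wall now touches a cluster that contains an edge of $S$. Remove closed
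dual circuits from the wall, one at a time, until none is left. What
remains is still a domain wall, $\partial\rho=S\cup P$, where $P$ is a
forest of closed dual edges.

The leaves of $P$ are at the ends of the dual edges of $S$, or at the
outer face. Consider an edge of $P$ at distance at least $2r$ from $S$
and from the boundary. It has two disjoint closed arms to distance $r$
within $P$. It also has an open arm, within the cluster that it
touches.

Fix a scale $R$ and put $a_0=R^{2-\alpha}$. We sort the edges of $P$ by
their distance from $S$. Those within $2R$ of the boundary number
$O(nR)$ and are negligible. Those at bounded distance from $S$ number
at most $C|S|$. Those at distance at least $2R$ have three arms to
distance $R$, and the mean number of all such edges is at most
$Cn^2R^{-\alpha}$.

Any other edge of $P$ has distance in $[2r,4r)$ for a dyadic $r\le R$.
It lies in one of at most $C|S|$ squares $Q$ of the grid of mesh $r$,
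and is counted by $V_3(Q)$. Since $V_3\le a_0+V_3^2/a_0$, this scale
contributes at most
\begin{equation}
Ca_0|S|+a_0^{-1}\sum_{{\rm all}\ Q}V_3(Q)^2 .
\end{equation}
The second term does not depend on $S$. By Eq.~(\ref{eq-moment}), its
mean is at most $Cn^2r^{2-2\alpha}/a_0\le Cn^2R^{-\alpha}$.

Summing over the scales, Lemma 2 applies with $a=CR^{2-\alpha}\ln R$ and
$b=CR^{-\alpha}\ln R$. We choose
$R^{2-\alpha}=c_0\lambda^2/\ln^2\lambda$ and obtain
\begin{equation}
\Psi(\lambda)\le C\,\lambda^{-1-2\alpha/(2-\alpha)}\ln^4\lambda .
\label{eq-percupper}
\end{equation}
Equations (\ref{eq-reduce}), (\ref{eq-perclower}), and
(\ref{eq-percupper}) prove the theorem for model I.

In model II, regard the pair of edges at $z$ as an open or closed site.
An open site joins the three vertices $z$, $z+e_1$, $z+e_2$, where
$e_1,e_2$ are the unit vectors. Two such triples meet exactly when their
sites differ by $\pm e_1$, $\pm e_2$, or $\pm(e_1-e_2)$. This is
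critical site percolation on the triangular lattice.

The edges around any face belong to three mutually adjacent sites, so a
closed dual path gives a closed path of sites. The two edges of a pair
border a common face, so dual paths with no common vertex use different
sites. The upper bound therefore holds as written, with the site arm
events.

For the lower bound, count only the closed pivotal sites $z$ whose
neighbors $z+e_2$ and $z+e_2-e_1$ are also closed. By (d) their mean
number is still at least $c_0\mu$. The two clusters of such a site
contain the vertices $z$ and $z+e_1$, so the edge between these
vertices joins them. Opening the site makes this edge a bridge, since
$z+e_2$ is then a dead end. The rest of the argument is unchanged.

On the triangular lattice, Smirnov and Werner proved that
$\pi_3(R)=R^{-2/3+o(1)}$ and $\pi_4(R)=R^{-5/4+o(1)}$ \cite{SW}. We may
thus take any $\alpha<2/3$ and any $\gamma>5/4$. Equations
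(\ref{eq-perclower}) and (\ref{eq-percupper}) then give the exponents
$13/3$ and $2$, which proves the theorem for model II.

In model III, each vertex has exactly one open edge to the east or
north. With $x+y$ as time, the open paths are coalescing simple random
walks, as in Scheidegger's river network \cite{Sch}. Every open edge is
a bridge.

Start two walks at the same time, a distance $\lceil\sqrt h\,\rceil$
apart. By the invariance principle, with probability at least $c_0$ they
first meet after a time between $h$ and $2h$, while staying in a strip
of width $C\sqrt h$. Let $U$ consist of the open edges that leave
vertices on or between the two walks before they meet. Walks cannot
cross, so $U$ is a tree. Let $e$ be the last edge of one of the two
walks.

At each time before the meeting, some two neighboring vertices lie in
different components of $U-e$. Except at the last step, their common
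forward neighbor belongs to one component, and its edge to the vertex
in the other is a contact. So there are at least $h-1$ contacts. With
$h=\lceil256\lambda^2\rceil+1$ and $v=Ch^{3/2}$, Eq.~(\ref{eq-lower})
gives $\Psi\ge c_0\lambda^{-2}$.

For the upper bound, note that exactly one of the south and west sides
of each face is closed. The closed dual edges thus form coalescing
walks that run backward in time to the outer face. Let $P$ be the sum,
modulo 2, of the walks that start from the $2|S|$ ends of the dual edges
of $S$. Then $S\cup P$ has even degree at every face, so it is a domain
wall with broken set $S$.

The first $h$ steps of these walks contribute at most $2h|S|$ edges.
Each later step leaves a face that is reached by a dual walk of length
$h$. A given face can be so reached only if the two open walks that
start on either side of it stay apart for $h-1$ steps. This has
probability at most $Ch^{-1/2}$.

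Lemma 2 therefore applies with $a=2h+1$ and $b=Ch^{-1/2}$. Choosing
$h=\lfloor\lambda^2/(13\ln\lambda)\rfloor$ gives
$\Psi\le C\lambda^{-2}\ln^{3/2}\lambda$. This completes the proof of the
theorem.

The same laws can be obtained by altering an arbitrarily small fraction
of the bonds of the standard model. Place the junctions at a large even
spacing $M$, and lengthen the channels by extending rule 1 to
$k=11,13,\dots,M-1$. In each cell, keep the original random bonds within
the square of spins at distance more than 5 from the channels. Choose a
ground state $\sigma^*$ of this square in isolation. Give each bond that
leaves the square from a spin $i$ the value $J\sigma_i^*$, and set all
other bonds by the rules above. Only a fraction $O(1/M)$ of the bonds
has changed.

Count also as a defect a square above its minimum energy, or an
unsatisfied bond leaving it. A cell without defects then contributes a
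degeneracy that does not depend on $\tau_x$, by spin reversal. The added
special plaquettes bring no new loose spins, and each one not at a
junction has one unsatisfied bond for either relative sign of its
cells. So Eq.~(\ref{eq-sandwich}) holds with new values of ${\cal M}$
and $A$, and the theorem holds with the same exponents. The constants
depend on $M$, and nothing follows for the unaltered model.

In summary, we have proved that a square-lattice $\pm J$ model with
independent bonds can have a power law, rather than an activated law,
for its integrated specific heat. Neither the $4J$ gap of finite
samples nor the $2J$ energy of a kink sets an activation energy in
these models. In model III the exponent is exactly 2. In model II it is
confined between 2 and $13/3$, a range that contains the value 3
predicted for the standard model \cite{THM}. A proof for the standard
model along these lines would need a substitute for critical
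percolation, showing that its large rigid clusters have many contacts.
We have not found one.

\end{document}
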